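\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\ZF{\mathsf{ZF}}
\def\ZFC{\mathsf{ZFC}}
\def\AD{\mathsf{AD}}
\def\DC{\mathsf{DC}}
\def\BR{\mathsf{BR}}
\def\BRT{\mathsf{BR}_{\mathsf{top}}}
\def\BRS{\mathsf{BR}_{\mathsf{Sus}}}
\def\Sus{\mathsf{S}^{2}}
\def\HOD{\mathrm{HOD}}
\def\Br{\mathrm{Br}}
\def\res{\mathord{\upharpoonright}}

\begin{document}
\title{On Brooks' theorem for graphs on $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Brooks' theorem (1941), a graph of maximum degree $d\geq 3$ without a
$(d+1)$-clique is $d$-colourable. For graphs on the reals, this follows from the
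Axiom of Choice, while an argument of Marks refutes it from the Axiom of
Determinacy. We show that its failure needs large cardinals: $\ZF$ proves that
Brooks' theorem holds for \emph{all} graphs on the reals unless $L$ has a subtle
cardinal. In particular, it holds in Solovay's model over the first inaccessible
of $L$. Relative to large cardinals, we also show that two statements are
independent of $\ZFC$: Brooks' theorem for continuous colourings of free actions
on extremally disconnected compact spaces, and the computability of Brooks
colourings from the Suslin functional. The main tool is the injection into $\N$
provided by Gandy selection, which Normann and Sanders used to study the
uncountability of $\R$.
\end{abstract}
\maketitle

\section{Introduction}
Infinite graphs are usually coloured by compactness, that is, by a form of the
Axiom of Choice. When the vertices are reals, one may ask whether choice is
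really involved. We study this question for Brooks' theorem, in set theory and in
Kleene's higher-order computability theory.

\subsection{Summary}
By a \emph{real} we mean an element of $2^{\N}$. For $d\geq 3$, a
\emph{$d$-Brooks graph} is a graph on a set of reals with all degrees at most $d$
and no complete subgraph on $d+1$ vertices. No definability is assumed.
Colourings are always proper. Our central principle is:
\begin{itemize}
\item $\BR$: \emph{for every $d\geq 3$, every $d$-Brooks graph has a
$d$-colouring.}
\end{itemize}
The usual way of showing that such a principle needs choice is to derive from it
a set that is non-measurable or lacks the Baire property. The only refutation of
$\BR$ known to us is of a different kind: it uses the Axiom of Determinacy $\AD$.
The problem we address is whether this is essential. \emph{Can $\BR$ fail without
large cardinals? Does it fail in Solovay's model?}

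\smallskip

The first answer is no, and so is the second for the Solovay model over the first
inaccessible of $L$. If $\BR$ fails, then $L$ has a subtle cardinal, and hence
many weakly compact ones. The method also yields two statements, one topological
and one computational, that $\ZFC$ does not decide. We do not determine the exact
consistency strength of $\neg\BR$.

\subsection{Background: Brooks, Marks, and determinacy}
Kechris, Solecki, and Todorcevic \cite{KST} proved that a Borel graph of maximum
degree $d$ has a Borel $(d+1)$-colouring. Marks \cite{Marks} showed that this is
optimal even for acyclic graphs, by applying Borel determinacy to games defined
from a supposed $d$-colouring. Under $\AD$, his proof excludes every
$d$-colouring. The method is developed further in \cite{BCG}.

\smallskip

By contrast, Conley, Marks, and Tucker-Drob \cite{CMT} proved that a Borel
$d$-Brooks graph has a $d$-colouring that is measurable for any one given Borel
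probability measure, and similarly for Baire category. Their colouring depends on
the measure or topology, and it is completed on a null or meagre set using
choice. It therefore does not provide a colouring in models without choice.

\smallskip

Whether Marks' argument needs determinacy was asked by Marks himself, as reported
in \cite[\S1]{TWW}, and again by Greb\'ik and Vidny\'anszky \cite{GV}. The
closest published result we know is due to Towsner, Weisshaar, and Westrick
\cite{TWW}: Marks' theorem fails in the $\omega$-model of hyperarithmetical sets.
These authors are concerned with Borel colourings. We take up the corresponding
question beyond the Borel sets, where determinacy is no longer provable in
$\ZFC$. We know of no earlier lower bound in this range, nor of a printed
statement of the question in this exact form.

\subsection{Logical and computational properties of Brooks' theorem}
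\subsubsection{The principle $\BR$ and its variations}
First of all, the following principle makes no reference to definability. Clopen
subsets of an extremally disconnected compact space correspond to sets with the
Baire property modulo meagre sets. The principle thus asks for the Baire category
theorem of \cite{CMT} on spaces that need not be Polish.

\begin{princ}[$\BRT$]
Let $\Gamma$ be an infinite group generated by a symmetric set $S\not\ni e$ of
finite size $d\geq 3$. If $\Gamma$ acts freely by homeomorphisms on an extremally
disconnected compact Hausdorff space $K$, there is a continuous $c:K\to d$ with
$c(sy)\neq c(y)$ for all $y\in K$ and $s\in S$.
\end{princ}

Secondly, `computable' means computable by Kleene's schemes S1-S9. The functional
$\exists^{2}$ decides number quantifiers, and the \emph{Suslin functional} $\Sus$
decides $\Sigma^{1}_{1}$-formulas. A graph is given as an input by the function
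listing the neighbours of each real, non-vertices being treated as isolated.

\begin{princ}[$\BRS$]
There is a functional $\mathcal{B}$ computable in $\Sus$ such that
$\lambda v.\mathcal{B}(d,G,v)$ is a $d$-colouring of $G$ whenever $G$ is a
$d$-Brooks graph.
\end{princ}

Thirdly, a regular uncountable cardinal $\kappa$ is \emph{subtle} if for every
club $C\subseteq\kappa$ and all $p_{\beta}:\beta\to 2$ $(\beta<\kappa)$, there
are $\beta<\gamma$ in $C$ with $p_{\beta}=p_{\gamma}\res\beta$. This notion is
due to Jensen and Kunen. A subtle cardinal is inaccessible and a limit of weakly
compact cardinals (see \cite{Baum}). Our results are as follows.

\begin{thm}\label{main}~
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $(\ZF)$ If there is no real $x$ such that $\omega_{1}^{L[x]}$ is subtle in
$L$, then $\BR$ holds. Under $\AD$, $\BR$ fails.
\item $(\ZFC)$ If $L$ has no subtle cardinal, then $\BRT$ holds. If all ordinal
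definable games on $\N$ are determined, then $\BRT$ fails in $\HOD$.
\item $(\ZFC)$ If there is no transitive set model of $\ZFC$, then $\BRS$ holds.
Under projective determinacy, $\BRS$ fails.
\end{enumerate}
\end{thm}

The first half of each item is our contribution. The second halves are
applications of Marks' argument.

\subsubsection{The method}
Normann and Sanders \cite[\S2.2.4--2.2.5]{NS} consider the structure of all
objects computable in a normal functional. By Gandy selection, this structure
contains a map sending each of its reals to an index for that real. It therefore
sees an injection of its reals into $\N$, although it has no enumeration of them.
They conclude that strong systems cannot prove the uncountability of $\R$.

\smallskip

We attach such a structure to every connected component of a graph of infinite
degree. Using the injection, each vertex can place \emph{every} element of the
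structure on one of its edges, and can look up \emph{inside the structure} what
has been placed at the other end. For any set $p$ of ordinals, we then orient the
edges so that a vertex without an outgoing edge can compute $p$. If $L$ has no
large cardinals, it supplies a canonical $p$ that cannot be so computed, and
every vertex gets an outgoing edge. A combinatorial reduction turns these
orientations into colourings.

\smallskip

Finally, games in which an unbeaten player must reveal a set of ordinals go back
to Solovay. Deriving largeness in $L$ from such games is due to Friedman
\cite{Fri} and Harrington \cite{Har}. Their arguments start from a winning
strategy, whereas we only have one vertex at which an orientation fails.

\section{Two frameworks}
We introduce the combinatorics in Section \ref{comb} and the computability theory
in Section \ref{hct}. We work in $\ZF$ unless stated otherwise.

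\subsection{Combinatorics without choice}\label{comb}
\subsubsection{Explicit constructions}
Reals are ordered lexicographically. Finite sets of reals, sequences of reals,
and the like are coded as reals. Whenever we choose among finitely many objects,
we take the least.

\smallskip

An equivalence relation on a set of reals is \emph{listed} if it comes with
functions $g_{n}$ $(n\in\N)$ such that the class of $y$ is $\{g_{n}(y):n\in\N\}$.
For example, connectedness in a locally finite graph on reals is listed. The
\emph{component} of $y$ is its class in the listed relation generated by all the
relations at hand.

\smallskip

A construction is \emph{explicit} if its value at $y$ is obtained by iterating
arithmetical operations along a fixed recursive ordinal, starting from the real
that lists the component of $y$ and records the given data on it. Explicit
constructions need no choice, are computable from $\exists^{2}$ and the data, and
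are Borel functions of that real. The next lemma is a form of
\cite[Lemma 7.3]{KM}.

\begin{lemma}\label{label}
Let $\mathcal{F}$ be a family of non-empty finite sets, each contained in a class
of a listed relation. There is an explicit labelling $\mathcal{F}\to\N$ in which
distinct intersecting sets have different labels. There is also an explicit
maximal pairwise disjoint subfamily of $\mathcal{F}$.
\end{lemma}
\begin{proof}
Label $\{y_{0}<\dots<y_{k}\}$ by the sequence $(y_{i}\res m)_{i\leq k}$, where
$m$ is least making its entries distinct, together with the least numbers
$n_{ij}$ such that $g_{n_{ij}}(y_{i})=y_{j}$. If two sets with the same label
share a point, that point has the same position in both, so the sets coincide.
For the subfamily, go through the labels in order and accept each set that is
disjoint from those already accepted.
\end{proof}

In a locally finite graph, label $v$ by the label of the ball $B(v,r)$ and the
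position of $v$ in that ball. Distinct vertices at distance at most $r$ then have
different labels; we call this an \emph{$r$-labelling}. Proceeding greedily by
labels, we explicitly obtain a maximal set of vertices at pairwise distance $>r$,
and a $(d+1)$-colouring if all degrees are at most $d$.

\smallskip

The following argument is taken from \cite[\S3]{CMT}.

\begin{lemma}\label{greedy}
Suppose a graph on reals with degrees at most $d$ is partially $d$-coloured. Let
$B$ be a set of uncoloured vertices to which every uncoloured vertex is joined by
an uncoloured path. Then the colouring extends explicitly to all vertices outside
$B$.
\end{lemma}
\begin{proof}
Work in the uncoloured subgraph. For $u\notin B$, let $g(u)$ be a neighbour
closer to $B$. Let $Y$ be the set of $u\notin B$ with infinitely many iterated
$g$-preimages. For $u\in Y$, let $f(u)$ be a $g$-preimage of $u$ in $Y$. For all
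other $u\notin B$, let $f(u)=g(u)$.

\smallskip

There is no infinite sequence outside $B$ with $f(u_{n+1})=u_{n}$ for all $n$.
Indeed, if all $u_{n}$ lie in $Y$, their distance to $B$ decreases forever. If
some $u_{n}\notin Y$, all later terms lie outside $Y$ and are distinct iterated
$g$-preimages of $u_{n}$, which is absurd. By K\"onig's lemma for linearly
ordered trees, the finite sequences of this kind with $u_{0}=u$ have a maximal
length $h(u)$. Colour the vertices outside $B$ in order of $h$, and for equal $h$
in the order of a $1$-labelling. When $u$ is treated, $f(u)$ is still uncoloured,
so a colour is available.
\end{proof}

\subsubsection{Systems, networks, and solvers}
A \emph{system} consists of a set $X$ of reals and listed equivalence relations
$E,F$ on $X$, where the $F$-classes are finite. A \emph{solution} is a set
$D\subseteq X$ that meets every $E$-class and meets every $F$-class at most once.

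\smallskip

If the $F$-classes have size at most two, we view the system as a multigraph. Its
vertices are the $E$-classes, its edges are the $F$-classes, and the points of
$X$ are called \emph{darts}. An $F$-class of size one is a \emph{half-edge}. A
solution gives each vertex an edge of its own.

\begin{lemma}\label{cycle}
A locally finite multigraph has an explicit solution on those components that
contain a half-edge or a cycle. Loops and double edges count as cycles.
\end{lemma}
\begin{proof}
Consider the vertex sets of cycles and the singletons of vertices with a
half-edge, and take a maximal disjoint subfamily by Lemma \ref{label}. Within
each of its members, give every vertex an edge by orienting a cycle or using a
half-edge. Every other vertex takes an edge leading closer to these sets.
\end{proof}

\begin{defi}[Networks]
A \emph{network} is a set $V$ of reals with an involution $\iota$ of $V\times\N$,
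possibly with fixed points. It is the multigraph in which $v$ has the darts
$(v,n)$ and the edges are the orbits of $\iota$. A \emph{solver} is a function
$\Sigma$ that assigns a solution to every connected network.
\end{defi}

For $s\in\N^{<\N}$, let $v\cdot s$ be the vertex reached from $v$ by following
the darts numbered $s(0),s(1),\dots$. The \emph{view} from $v$ is the real
$x_{v}$ that codes the map $(s,n)\mapsto(v\cdot s,\iota(v\cdot s,n))$. It
determines $v$ and its component, and it computes $x_{v\cdot s}$ uniformly in
$s$. Thus all views of a connected network are Turing equivalent. We identify a
solver with the map sending $x_{v}$ to the set of $n$ such that $(v,n)$ lies in
the assigned solution.

\subsubsection{Marks' graph}
Let $\Gamma_{d}=\langle\gamma_{0},\dots,\gamma_{d-1}\mid\gamma_{i}^{2}=e\rangle$.
Let $Y_{d}$ be the set of $y:\Gamma_{d}\to\{0,\dots,d\}$ with
$y(g)\neq y(g\gamma_{i})$ for all $g$ and $i$, with the action
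$(h\cdot y)(g)=y(h^{-1}g)$. Let $X_{d}$ be the union of the free orbits. Joining
$y\in X_{d}$ to each $\gamma_{i}\cdot y$ gives a $d$-regular acyclic Borel graph
$M_{d}$. We include the following proof to show which games it uses.

\begin{lemma}[Marks \cite{Marks}]\label{marks}
From a $d$-colouring of $M_{d}$ one explicitly obtains finitely many games on
$\N$, one of which is not determined.
\end{lemma}
\begin{proof}
Let $c$ be the colouring. On a non-free orbit in $Y_{d}$, the multigraph with
edges $\{(y,i),(\gamma_{i}\cdot y,i)\}$ has a cycle and no half-edges. Apply
Lemma \ref{cycle}, and let $c(y)$ be the least $i$ such that $(y,i)$ is in the
solution. Now $c:Y_{d}\to d$, and
\begin{equation}\label{no}
c(y)=c(\gamma_{i}\cdot y)=i \text{ holds for no $y$ and $i$.}
\end{equation}
In the game $(k,i)$, where $k\leq d$ and $i<d$, the players build $y\in Y_{d}$
with $y(e)=k$. In round $n\geq1$, player I labels the reduced words of length $n$
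that begin with $\gamma_{i}$. Player II then labels the other words of length
$n$. Player II wins if $c(y)=i$.

\smallskip

Suppose all these games are determined. For fixed $k$, player I cannot win all
$d$ games, since running the $d$ strategies together would produce $y$ with
$c(y)\neq i$ for every $i$. Hence II wins both $(k,i)$ and $(l,i)$ for some $i$
and $k\neq l$. Let I open these games with $l$ and $k$ respectively, and
thereafter copy into each game II's previous move in the other. The outcomes are
$y$ and $\gamma_{i}\cdot y$ for some $y$, contradicting \eqref{no}.
\end{proof}

\subsection{Higher-order computability theory}\label{hct}
\subsubsection{Gandy selection}
We use the language of admissible sets, for which we refer to \cite{Bar,Sacks}.
Fix a connected network $O$ with a view $x$. For limit $\alpha>\omega$, the level
$L_{\alpha}(x)$ of the constructible hierarchy over $x$ does not depend on the
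choice of view. It contains $O$ and the map $v\mapsto x_{v}$.

\begin{defi}
An \emph{$O$-structure} is an admissible structure $\mathcal{A}=(A,\in,Z)$, with
$A=L_{\alpha}(x)$, $\alpha>\omega$, and $Z\subseteq A$, in which every element is
$\Sigma_{1}$-definable from $x$.
\end{defi}

This notion does not depend on the view either. The basic example has
$Z=\emptyset$ and $\alpha=\omega_{1}^{x}$, the first ordinal not recursive in
$x$. Its reals are those computable from $\exists^{2}$ and $x$. In this case, the
next lemma is the set version of the consequence of Gandy selection \cite{Gandy}
used in \cite[\S2.2.4]{NS}.

\begin{lemma}[Indices]\label{gandy}
For an $O$-structure $\mathcal{A}$, there are canonical injections
$G_{v}:A\to\N$, one for each vertex $v$ of $O$, such that
$(v,a)\mapsto G_{v}(a)$ is $\Sigma_{1}$ over $\mathcal{A}$.
\end{lemma}
\begin{proof}
Let $<_{v}$ be the order of constructibility from $x_{v}$, and let
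$(\exists w)\psi(e,a,w,x_{v})$ be a universal $\Sigma_{1}$-formula, where $\psi$
is $\Delta_{1}$. Say that \emph{$e$ produces $a$ at $w$} if $(a,w)$ is the
$<_{v}$-least pair satisfying $\psi(e,a,w,x_{v})$. This relation is $\Delta_{1}$,
uniformly in $v$. Each $e\in\N$ produces at most one element. Each element is
produced by some $e$, since it is $\Sigma_{1}$-definable from $x_{v}$. Let
$G_{v}(a)$ be the first coordinate of the $<_{v}$-least $(e,w)$ such that $e$
produces $a$ at $w$.
\end{proof}

\subsubsection{Playing indices on edges}\label{play}
Let $T$ be any set, with injections $G_{v}:T\to\N$ for the vertices $v$ of $O$,
and let $R$ be a binary relation on $T$. We use the following terms.
\begin{itemize}
\item The dart $(v,G_{v}(a))$ \emph{plays} $a$. Other darts play nothing.
\item A dart $\delta$ that plays $a$ is \emph{answered} by $b$ if
$\iota\delta\neq\delta$ and $\iota\delta$ plays $b$.
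\item In that case, $\delta$ is \emph{low} if $aRb$, and either $\neg\, bRa$ or
$\delta<\iota\delta$.
\end{itemize}
At most one dart of an edge is low. Put
\[
W_{v}=\{a\in T:(v,G_{v}(a))\text{ is low}\}.
\]
For disjoint $P,N\subseteq T$, let $D(P,N)$ be the set of darts $\delta$ that
play some $a\in P\cup N$ and satisfy one of the following: $\delta$ is
unanswered; $a\in P$ and $\delta$ is not low; $a\in N$ and $\delta$ is low. Note
that $W_{v}$ does not depend on $P$ and $N$.

\begin{lemma}[Separation]\label{sep}
Suppose that $aRb$ or $bRa$ for all $a,b\in P$, and that $aRb$ for no $a\in N$
and $b\in P$. If $D(P,N)$ is not a solution, there is a vertex $v$ such that
$P\subseteq W_{v}$, $N\cap W_{v}=\emptyset$, and every dart at $v$ that plays an
element of $P\cup N$ is answered.
\end{lemma}
\begin{proof}
Suppose that $\delta\neq\iota\delta$ both lie in $D(P,N)$, playing $a$ and $b$.
Both darts are then answered. If $a,b\in P$, one of the darts is low. If
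$a,b\in N$, one of them is not low. If $a\in N$ and $b\in P$, then $\delta$ is
not low, and the remaining case is symmetric. In each case, the dart in question
is not in $D(P,N)$, a contradiction. Hence $D(P,N)$ can only fail to be a
solution by containing no dart at some vertex $v$. This $v$ is as required.
\end{proof}

For distinct binary sequences $s,t$ of ordinal length, write $s\lhd t$ if, at the
first place where they differ, the entry of $s$ precedes that of $t$ in the order
$0<\text{undefined}<1$. This is a linear order. Suppose $T$ consists of binary
sequences of length $<\xi$, and let $R$ be $\unlhd$. For $p:\xi\to2$, put
\[
P_{p}=\{s\in T:s\lhd p\},\qquad D(p)=D(P_{p},T\setminus P_{p}).
\]
Lemma \ref{sep} applies. If $D(p)$ is not a solution, it gives a vertex $v$ with
$W_{v}=P_{p}$, so that
\begin{equation}\label{rec}
p(\eta)=1\iff p\res\eta\in W_{v}
\qquad\text{whenever $\eta<\xi$ and $p\res\eta\in T$.}
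\end{equation}

\begin{thm}\label{code}
Let $\mathcal{A}$ be an $O$-structure of height $\alpha$, let $T$ be the set of
all binary sequences of ordinal length in $A$, and use the injections of Lemma
\ref{gand}. For any $p:\alpha\to2$, either $D(p)$ is a solution or $p$ is a
$\Sigma_{1}$-function over $\mathcal{A}$ in the parameter $x$.
\end{thm}
\begin{proof}
Suppose $D(p)$ is not a solution and let $v$ be given by Lemma \ref{sep}. For
every $s\in T$, the dart $(v,G_{v}(s))$ is answered by a unique $t\in T$. The map
$s\mapsto t$ is $\Sigma_{1}$ by Lemma \ref{gand}, so $W_{v}$ is $\Delta_{1}$. By
$\Sigma$-recursion there is a $\Sigma_{1}$-function $q:\alpha\to2$, all of whose
proper initial segments lie in $A$, such that $q(\eta)=1$ if and only if
$q\res\eta\in W_{v}$. By \eqref{rec} and induction on $\eta$, we have $q=p$.
\end{proof}

\section{Brooks' theorem in set theory}
\subsection{Introduction}
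This section contains the following results.
\begin{itemize}
\item A solver yields a $d$-colouring of every $d$-Brooks graph
(Section \ref{red}).
\item There is a definable solver unless $L$ has a subtle cardinal
(Section \ref{subt}).
\item The principle $\BRT$ is independent of $\ZFC$ (Section \ref{topo}).
\end{itemize}

\subsection{From solvers to colourings}\label{red}
Fix a solver $\Sigma$. A construction is \emph{$\Sigma$-explicit} if it has
finitely many steps, each of which either is explicit or applies $\Sigma$ to all
components of a network constructed earlier.

\subsubsection{Forests of finite degree}
A solver needs infinitely many edges at each vertex. We run an augmenting path
algorithm, of the kind used in \cite{EL,LN}, and show that it produces such
vertices wherever it fails to converge.

\begin{lemma}\label{forest}
Every $4$-regular forest on reals has a $\Sigma$-explicit solution, i.e.\ a map
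$f$ sending each vertex $u$ to a neighbour, with $f(f(u))\neq u$.
\end{lemma}
\begin{proof}
Take a maximal matching by Lemma \ref{label}, and let $H$ be the forest of the
remaining edges. All degrees in $H$ are at least three, and every edge of $H$ has
a matched endpoint. Distances, balls, and components below refer to $H$.

\smallskip

First of all, we build partial maps $f_{n}$ along edges of $H$, without
$2$-cycles, starting from $f_{0}=\emptyset$. Let $R_{n}$ be the set of vertices
where $f_{n}$ is undefined. We maintain the following:
\begin{equation}\label{flow}
\text{for $v\in R_{n}$, the map $f_{n}$ moves each $u\in B(v,n)\setminus\{v\}$
towards $v$.}
\end{equation}
In particular, the balls $B(v,n)$ for $v\in R_{n}$ are pairwise disjoint.

\smallskip

At stage $n$, treat the vertices $v\in R_{n}$ in the order of a
$(2n+2)$-labelling. Suppose there is a path $v=u_{0},\dots,u_{n+1}$ such that the
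current map does not send $u_{n+1}$ to $u_{n}$. Take the least such path, and
redefine the map to send $u_{k}$ to $u_{k+1}$ for $k\leq n$. We say that $v$ is
\emph{discharged} along this path. This creates no $2$-cycle and changes the map
only on $B(v,n)$. Each value thus changes at most once during the stage, and we
let $f_{n+1}$ be the result.

\smallskip

If $v$ is not discharged, then at its turn all other vertices of $B(v,n+1)$ move
towards $v$. A later discharge of some $v'$ in this stage only affects vertices
whose forward orbit ends at $v'$, and so leaves $B(v,n+1)$ alone. Hence
\eqref{flow} holds for $n+1$.

\smallskip

Secondly, by recursion on $i\geq2$, we choose for each $v\in R_{2i}$ a matched
vertex $t(v,i)\in B(v,i)$ that was not chosen at a lower level. We call it a
\emph{ticket of level $i$}. Tickets of level $i$ for distinct $v$ are at distance
$>2i$, since the balls $B(v,2i)$ are disjoint.

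\smallskip

To see that the choice is possible, root the component at $v$. Let $C_{h}(u)$
consist of $u$ and its descendants within distance $h$. For $h<i$, this set
contains at most one ticket of level $h$. Put $w_{i}=v$. For $h=i,\dots,2$,
choose a child $w_{h-1}$ of $w_{h}$ such that $C_{h-1}(w_{h-1})$ contains no
previously chosen ticket of level $h$. This is possible because $w_{h}$ has at
least two children. Then $C_{1}(w_{1})$ contains no ticket of level $<i$. It
contains an edge of $H$, and hence a matched vertex.

\smallskip

Thirdly, we give each ticket an \emph{owner}. If $v$ is never discharged, it owns
all the $t(v,i)$. If $v$ is discharged along $u_{0},\dots,u_{n+1}$, then $t(v,i)$
is defined for $4\leq 2i\leq n$, and is owned by $u_{2i}$. A vertex is
\emph{rich} if it owns infinitely many tickets.

\smallskip

Consider a component without rich vertices. Every vertex in it is discharged,
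exactly once. Suppose the discharge of $v$ changes the value at $u$. Then either
$v\in B(u,3)$, or some $t(v,i)$ is owned by $u$ or by a neighbour of $u$. This
happens for only finitely many $v$. So the $f_{n}$ converge to a solution on this
component.

\smallskip

Finally, form a network on the rich vertices. The darts of $u$ are the tickets it
owns, in the order in which they occur in the listing of the component from $u$.
The involution exchanges two such tickets if they are matched to each other, and
fixes the rest. Let $D$ be the solution given by $\Sigma$. Send each $t\in D$ to
its partner in the matching. Every component with a rich vertex meets $D$, and we
send its other vertices to neighbours closer to $D$. No two members of $D$ are
partners, so there is no $2$-cycle.
\end{proof}

\begin{cor}\label{grab}
A system whose $E$-classes are infinite, and whose $F$-classes have size at most
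some $r\in\N$, has a $\Sigma$-explicit solution.
\end{cor}
\begin{proof}
Let $r=2$. Take a maximal disjoint family of four-element subsets of $E$-classes,
and note that every class contains one of them. Use these sets as vertices, and
restrict $F$ to their union. Each component of this multigraph has a half-edge,
has a cycle, or is a $4$-regular tree. Now apply Lemmas \ref{cycle} and
\ref{forest}.

\smallskip

We can even make the solution meet each $E$-class in an infinite set, by first
finding infinitely many disjoint infinite subsets of each class and using these
as the classes. To find them, take a maximal disjoint family of pairs within
classes, let the smaller points of the pairs form the first subset, and repeat on
the larger points.

\smallskip

For $r>2$, pair the first two points of each $F$-class of size $r$, and treat all
other points as half-edges. Take a solution $D$ as in the previous paragraph.
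Restricted to $D$, the $E$-classes are infinite and the $F$-classes have size
$<r$. We conclude by induction.
\end{proof}

\subsubsection{Colourings}
The first paragraph of the next proof follows \cite{CMT}. Reductions of
$d$-colouring to orientation problems are also used in distributed computing
(\cite{BBN}).

\begin{thm}\label{colour}
Every $d$-Brooks graph $G$ has a $\Sigma$-explicit $d$-colouring, uniformly in
$d$ and $G$.
\end{thm}
\begin{proof}
First of all, on components with a vertex of degree $<d$, apply Lemma
\ref{greedy} to the set $B$ of these vertices, and then colour $B$ greedily.
Next, consider the other components that have a finite $2$-connected induced
subgraph which is neither complete nor an odd cycle. Apply Lemma \ref{label} to
the closed neighbourhoods of such subgraphs. This gives a family of disjoint,
non-adjacent such subgraphs meeting each of these components. Colour everything
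outside this family by Lemma \ref{greedy}. The colouring then extends to each
member by the theorem of Borodin and Erd\H{o}s--Rubin--Taylor (see
\cite[\S1]{CMT}): such a finite graph can be coloured from any lists whose sizes
are at least the degrees.

\smallskip

Secondly, we describe the remaining components, which are $d$-regular. An
infinite block would contain finite $2$-connected induced subgraphs
$K\subsetneq K'$ with more than $d+1$ vertices. Both would be induced cycles,
which is impossible. So each block is an odd cycle or a complete graph on at most
$d$ vertices, and each vertex lies in at least two blocks.

\smallskip

For an edge $uw$, the \emph{branch} $\Br(u,w)$ is the component of $w$ after
deleting the edges of the block of $uw$. The $d$ branches at $u$ are disjoint and
omit $u$, and $w$ is the only vertex of $\Br(u,w)$ with a neighbour outside it. A
path is \emph{straight} if consecutive edges lie in different blocks. A straight
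path can always be prolonged, and after passing from $u$ to $w$ it stays in
$\Br(u,w)$.

\smallskip

Take a maximal set of vertices $s$ at pairwise distance $>10$, and call the balls
$B(s,2)$ \emph{sites}. Distinct sites are at distance at least $7$. Let $U$ be
the subgraph induced on the vertices outside the sites.

\smallskip

Thirdly, we show that every component of $U$ is infinite. Otherwise, let
$u_{0},\dots,u_{m}$ be a longest straight path in a finite one. Two neighbours of
$u_{0}$ in different blocks cannot lie in different sites. Nor can they lie in
the same site, since a site is connected and omits $u_{0}$. Hence $m\geq1$.
Prolong the path by a vertex $u_{m+1}$, which must lie in some site $Q$.

\smallskip

For some $k\in\{m-2,m-1\}$ with $k\geq 0$, the path $u_{0},\dots,u_{k}$ has a
straight continuation $w\neq u_{k+1}$. This is clear for $m=1$. For $m\geq2$, if
it fails for $k=m-2$, then $u_{m-2}u_{m-1}$ is a bridge, and there are $d-1\geq2$
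continuations at $u_{m-1}$. As $Q$ is connected, contains $u_{m+1}$, and omits
$u_{k+1}$, it lies in $\Br(u_{k},u_{k+1})$. Prolong $u_{0},\dots,u_{k},w$ to a
straight path of length $m+1$. Its new vertices lie in $\Br(u_{k},w)$, so they
avoid $Q$. They are within distance $6$ of $u_{m+1}$, so they avoid all other
sites. This contradicts the choice of $m$.

\smallskip

Fourth, let $X$ be the set of vertices of $U$ adjacent to a site. Let $E$ mean
`in the same component of $U$', and let $F$ mean `adjacent to the same site'.
Every vertex of $U$ is within distance $10$, in $U$, of a point of $X$, so the
$E$-classes are infinite. The $F$-classes have size at most $d^{3}$. Let $D$ be a
solution, given by Corollary \ref{grab}.

\smallskip

For $y\in D$, let $y,y_{2},y_{1},s$ be a shortest path to the centre of the
adjacent site. We choose vertices $v,a,b$ in this site as follows.
\begin{itemize}
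\item If $s$ has non-adjacent distinct neighbours $a,b\neq y_{1}$, put $v=s$.
\item Otherwise, $s$ and its neighbours other than $y_{1}$ form a complete block
on $d$ vertices, and $sy_{1}$ is a bridge. Let $v,a\neq s$ be two vertices of
this block, and let $b$ be the neighbour of $v$ outside it.
\end{itemize}
In both cases, $a$ and $b$ are non-adjacent neighbours of $v$, and $y$ is joined
to $v$ through the site by a path avoiding $a$ and $b$. Give all these $a,b$ the
colour $0$. This is proper, as at most one $y\in D$ is adjacent to each site. Let
$B$ be the set of these $v$.

\smallskip

Finally, each component of $U$ meets $D$, and so is joined to $B$ by an
uncoloured path. An uncoloured vertex in a site has $d\geq3$ branches, one of
which omits the coloured vertices of that site. A straight path in this branch
leads into $U$. Thus Lemma \ref{greedy} colours all vertices outside $B$. The
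vertices of $B$ are pairwise non-adjacent, and each has two neighbours of colour
$0$, so they can be coloured too.
\end{proof}

\subsection{The principle $\BR$}\label{subt}
\begin{thm}\label{subtle}
Let $O$ be a connected network with view $x$. If $\kappa=\omega_{1}^{L[x]}$ is
not subtle in $L$, then $O$ has a solution, uniformly definable from $O$.
\end{thm}
\begin{proof}
The ordinal $\kappa$ does not depend on the view, and it is regular and
uncountable in $L$. Let $C$ and $(p_{\beta})_{\beta<\kappa}$ form the
$<_{L}$-least counterexample to its subtlety. Put
\[
Z=\{(\beta,p_{\beta}):\beta\in C\},\qquad \mathcal{K}=(L_{\kappa}(x),\in,Z).
\]
The universe of $\mathcal{K}$ consists of the hereditarily countable sets of
$L[x]$, and $\mathcal{K}$ is admissible. Let $A$ be the set of elements that are
$\Sigma_{1}$-definable in $\mathcal{K}$ from $x$, and put
$\mathcal{A}=(A,\in,Z\cap A)$. None of these objects depends on the view.

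\smallskip

We check that $\mathcal{A}$ is an $O$-structure. Since $\mathcal{K}$ has a
$\Sigma_{1}$-Skolem function defined from $x$, we have
$\mathcal{A}\prec_{\Sigma_{1}}\mathcal{K}$. Each non-empty $a\in A$ therefore has
an enumeration in $A$, so $A$ is transitive. Hence $A=L_{\sigma}(x)$ for some
$\sigma$. As $A$ is countable in $L[x]$, we have $\sigma<\kappa$ and
$A\in L_{\kappa}(x)$. Pairing, union, and $\Delta_{0}$-separation pass to
$\mathcal{A}$ by $\Sigma_{1}$-elementarity. So does $\Delta_{0}$-collection,
because $A$ itself is a bound in $\mathcal{K}$.

\smallskip

By elementarity, $C$ is unbounded in $\sigma$, so $\sigma\in C$. We claim that
$D(p_{\sigma})$, as in Theorem \ref{code}, is a solution. If not, there is a
$\Delta_{0}$-formula $\theta$ such that, for $\eta<\sigma$,
\[
p_{\sigma}(\eta)=i\iff\mathcal{A}\models(\exists w)\theta(\eta,i,w,x).
\]
Then $\mathcal{K}$ satisfies the $\Sigma_{1}$-sentence
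\[
(\exists\beta,p,b)\big[(\beta,p)\in Z\wedge
(\forall\eta<\beta)(\exists w\in b)\theta(\eta,p(\eta),w,x)\big],
\]
with witnesses $\sigma$, $p_{\sigma}$, and $A$. Hence $\mathcal{A}$ satisfies it
too. This gives $\beta\in C\cap\sigma$ with $p_{\beta}=p_{\sigma}\res\beta$,
contrary to the choice of $C$ and $(p_{\beta})_{\beta<\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
Under the hypothesis, Theorem \ref{subtle} provides a solver that is definable
without parameters. By Theorem \ref{colour}, every $d$-Brooks graph has a
$d$-colouring, uniformly definable from the graph. Under $\AD$, the graph $M_{d}$
has no $d$-colouring by Lemma \ref{marks}.
\end{proof}

\begin{cor}
If $\ZF+\neg\BR$ is consistent, so is $\ZFC$ with a subtle cardinal.
\end{cor}

\begin{cor}
If $\ZFC$ with an inaccessible cardinal is consistent, so is $\ZF+\DC+\BR$
together with `every set of reals is Lebesgue measurable and has the Baire
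property and the perfect set property'.
\end{cor}
\begin{proof}
Form Solovay's model (\cite{Sol}) by collapsing the first inaccessible cardinal
of $L$. Every $\omega_{1}^{L[x]}$ lies below that cardinal, and so is not subtle
in $L$.
\end{proof}

The bound $d\geq3$ matters here. In the same model, the $2$-regular forest of an
irrational rotation has no $2$-colouring, since it has no measurable one.

\subsection{The principle $\BRT$}\label{topo}
\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
For the first part, let $\mathbb{B}$ be the complete Boolean algebra of clopen
subsets of $K$. By freeness and compactness, for each $\gamma\neq e$ there is a
finite clopen partition of $K$ whose pieces are disjoint from their
$\gamma$-translates. List all pieces of all these partitions as
$(U_{n})_{n\in\N}$. Let $\dot x$ be the $\mathbb{B}$-name for an element of
$(2^{\N})^{\Gamma}$ with
\[
\|\dot x(\gamma)(n)=1\|=\gamma U_{n}.
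\]
It is forced that $\dot x(e)\neq\dot x(\gamma)$ for all $\gamma\neq e$, so
$\dot x$ lies in the free part of the shift.

\smallskip

In the extension, $S$ generates a $d$-Brooks graph on this free part, because its
components are infinite and $d$-regular. Since $L$ is unchanged, this graph has a
colouring $c$ defined from $S$ and a fixed enumeration of $\Gamma$. Put
$b_{i}=\|c(\dot x)=i\|$ for $i<d$. The automorphism of $\mathbb{B}$ given by
$s\in S$ fixes the names of ground model objects, and sends $\dot x$ to a name
for $s^{-1}\cdot\dot x$. Hence $sb_{i}=\|c(s^{-1}\cdot\dot x)=i\|$ is disjoint
from $b_{i}$. The clopen partition $(b_{i})_{i<d}$ is the required colouring.

\smallskip

For the second part, consider the algebra of ordinal definable subsets of
$X_{d}$. By Vop\v{e}nka's construction (\cite[Ch.\ 15]{Jech}), it has an ordinal
definable isomorphism onto an algebra $\mathbb{B}\in\HOD$ that is complete in
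$\HOD$. The induced action of $\Gamma_{d}$ on $\mathbb{B}$ is also in $\HOD$. For
$\gamma\neq e$, the graph on $X_{d}$ joining $y$ to $\gamma\cdot y$ has degrees
at most two, and so has an explicit $3$-colouring. Therefore, in $\HOD$, the
group $\Gamma_{d}$ acts freely on the Stone space of $\mathbb{B}$. A continuous
$d$-colouring of this space would give an ordinal definable $d$-colouring of
$M_{d}$, contrary to Lemma \ref{marks}.
\end{proof}

The determinacy of all ordinal definable games on $\N$ is consistent with $\ZFC$
relative to one Woodin cardinal (see \cite{KW}). Thus the consistency strength of
$\ZFC+\neg\BRT$ lies between a subtle cardinal and a Woodin cardinal.

\section{Brooks' theorem in computability theory}
We now use the smallest $O$-structure, namely the one whose reals are computable
from $\exists^{2}$ and a view.

\begin{thm}\label{zfc}
Let $O$ be a connected network with view $x$, and let $\alpha=\omega_{1}^{x}$. If
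$L_{\alpha}$ is not a model of $\ZFC$, then $O$ has a canonical solution, which
is uniformly computable from $\exists^{2}$ and the hyperjump of $x$.
\end{thm}
\begin{proof}
Let $A=L_{\alpha}(x)$, with the injections $G_{v}$ of Lemma \ref{gand}. We
describe three groups of candidates, and show that $L_{\alpha}\models\ZFC$ if
none of them is a solution.

\smallskip

First of all, take the sets $D(p)$ of Theorem \ref{code} for all $p:\alpha\to2$
definable with parameters over $L_{\alpha}$. Since none is a solution, every such
$p$ is $\Sigma_{1}$ over $A$. Using G\"odel's pairing function, every function
from an ordinal $\xi<\alpha$ to $\alpha$ that is definable over $L_{\alpha}$ is
$\Sigma_{1}$ over $A$. By the admissibility of $A$, it is bounded. Hence
$L_{\alpha}$ satisfies full collection. The usual proof of the reflection theorem
then applies in $L_{\alpha}$ and gives full separation.

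\smallskip

It remains to verify the power set axiom. By condensation in $L_{\alpha}$, it
holds if $L_{\alpha}$ has no largest cardinal. So suppose that $\xi\geq\omega$ is
the largest cardinal of $L_{\alpha}$.

\smallskip

Secondly, let $T\in A$ be the set of binary sequences of ordinal length in
$L_{\xi}$, and restrict the $G_{v}$ to $T$. By admissibility, this family of
restrictions is an element of $A$, and so is $(W_{v})_{v}$. Define
$q_{v}:\xi\to2$ by letting $q_{v}(\eta)=1$ if and only if
$q_{v}\res\eta\in W_{v}$. Then
\[
B=\{q_{v}:v\text{ a vertex of }O\}\in A.
\]
The second group of candidates consists of the sets $D(p)$, for this $T$ and all
$p:\xi\to2$ in $L_{\alpha}$. By condensation, the proper initial segments of such
a $p$ lie in $T$. As $D(p)$ is not a solution, \eqref{rec} gives $p\in B$.

\smallskip

Thirdly, use G\"odel's pairing function to view the members of $B$ as binary
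relations on $\xi$. Then $B$ contains every such relation in $L_{\alpha}$. For
$r,r'\in B$, let $rRr'$ mean that some function $h:\xi\to\xi$ in $B$ sends all
pairs in $r$ to pairs in $r'$. Let $P$ be the set of strict well-orderings of
$\xi$ in $L_{\alpha}$, and let $N$ be the set of ill-founded members of $B$. Any
two members of $P$ are $R$-comparable, by an embedding in $L_{\alpha}$. No member
of $N$ maps into a member of $P$. So Lemma \ref{sep} applies, with the $G_{v}$
restricted to $B$.

\smallskip

The last candidate is $D(P,N)$. As it is not a solution, we obtain a set
$W_{v}\subseteq B$ that includes $P$ and is disjoint from $N$. This set is
defined from $B$, $R$, $O$, and the restrictions of the injections to $B$, so
$W_{v}\in A$. It consists of well-founded relations, and by admissibility their
ranks are bounded below $\alpha$. However, every ordinal in $[\xi,\alpha)$ is the
order type of a member of $P$. This contradiction shows that
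$L_{\alpha}\models\ZFC$.

\smallskip

Finally, order the candidates by group, and within a group by the position of $p$
in the canonical well-ordering of $L_{\alpha+1}$. Take the first one that is a
solution. It does not depend on the view. From $\exists^{2}$ and the hyperjump of
$x$, one uniformly computes a copy of $(A,\in,x)$ on $\N$ and its satisfaction
relation. The list of candidates, and the first solution in it, are arithmetical
in these data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(c)}]
If there is no transitive set model of $\ZFC$, Theorem \ref{zfc} provides a
solver computable in $\Sus$. Theorem \ref{colour} then gives $\mathcal{B}$. For
the second part, $\mathcal{B}$ would give a projective $d$-colouring of $M_{d}$.
By Lemma \ref{marks}, this contradicts projective determinacy.
\end{proof}

The \emph{$C$-sets} form the least $\sigma$-algebra that contains the open sets
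and is closed under the Suslin operation. They are measurable and have the Baire
property. Lower bounds proved by measure or category therefore extend from Borel
sets to $C$-sets in $\ZFC$. Marks' lower bound does not.

\begin{cor}
If $\ZFC$ is consistent, so is $\ZFC$ together with `every Borel $d$-Brooks graph
has a $d$-colouring whose colour classes are $C$-sets'.
\end{cor}
\begin{proof}
By the second incompleteness theorem, we may assume that there is no transitive
set model of $\ZFC$. The solver of Theorem \ref{zfc} is a Borel function of the
hyperjump, so it is $C$-measurable. By the Lusin--Novikov theorem, a Borel
$d$-Brooks graph has a Borel neighbour function. The colouring of Theorem
\ref{colour} is then obtained from the solver and Borel functions by finitely
many compositions and formations of countable tuples. These operations preserve
$C$-measurability (\cite[\S29]{Kec}).
\end{proof}

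\appendix
\section{Principles related to Brooks' theorem}
We record three further consequences of the above.

\begin{exa}[Complete sections]
Under the hypothesis of Theorem \ref{main}(a), any two listed equivalence
relations with infinite classes on a set $X$ of reals have disjoint complete
sections. To see this, place the relations on two copies of $X$, let $F$ join the
two copies of each point, and apply Corollary \ref{grab}. The Borel version is
refuted in \cite{Marks}.
\end{exa}

\begin{exa}[Edge colourings]
The principle $\BR$ implies that a graph on reals of maximum degree $d\geq3$ has
an edge colouring with $2d-2$ colours, since its line graph is a $(2d-2)$-Brooks
graph. A Borel edge colouring may need $2d-1$ colours (\cite{Marks}).
\end{exa}

\begin{exa}[Universal measurability]
In $\ZFC$, every Borel $d$-Brooks graph has a \emph{single} $d$-colouring that is
measurable for all Borel probability measures and Baire measurable for all
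compatible Polish topologies. This strengthens the main theorem of \cite{CMT}.

\smallskip

For the proof, fix distinct reals $p_{\beta}$ $(\beta<\omega_{1})$. In Section
\ref{play}, take $T=2^{<\N}$, with the same injection at every vertex. Define the
real $q_{v}$ from $W_{v}$ as in the proof of Theorem \ref{zfc}; it is a Borel
function of $x_{v}$. By \eqref{rec}, $D(p_{\beta})$ is a solution unless
$p_{\beta}$ is one of the countably many $q_{v}$. Let the solver use the least
$\beta$ for which $p_{\beta}$ is not among them.

\smallskip

Let $h$ be a Borel map from a Polish space into the views. For fixed
$s\in\N^{<\N}$, the preimages under $h$ of the sets
$\{x_{v}:q_{v\cdot s}=p_{\beta}\}$ are pairwise disjoint Borel sets. For a given
Borel probability measure, there is therefore a $\beta$ for which they are null
for all $s$. Off this null set, the solver only uses the countably many
$p_{\gamma}$ with $\gamma\leq\beta$, so its composition with $h$ is Borel. The
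same holds with `meagre' in place of `null'. Apply this in turn to each of the
finitely many steps in Theorem \ref{colour}, each of which involves countably
many such maps $h$.
\end{exa}

\end{document}
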